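\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Sharp Growth Gap for Steady Incompressible Flows on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast the differential of the flow of a steady divergence-free
vector field on a compact surface can grow. For fields of class $C^{1,1}$ we
prove a gap theorem: the growth is exponential if there is a hyperbolic
stagnation point, and at most $t^7$ if there is none. Nothing else is assumed
about the stagnation set. The exponent $7$ is attained at a cusp of the stream
function, and for $C^{1,\beta}$ fields the sharp exponent is $3+4/\beta$. We
further show that the powers $t^a$ which occur as growth types of smooth
autonomous Hamiltonian flows on a closed surface are exactly those with $a=0$ or
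$1\le a\le7$.
\end{abstract}

\section{Introduction}

The rate at which a steady two-dimensional flow stretches the fluid is of basic
interest in both mixing theory and smooth dynamics. Let $M$ be a compact,
connected, oriented smooth Riemannian surface, possibly with boundary. Let $u$ be
a time-independent divergence-free vector field on $M$, tangent to $\partial M$,
with flow $X_t$. The \emph{growth function} of $u$ is
\begin{equation}
  \Gamma(t)=\max_{z\in M}|DX_t(z)| .
\end{equation}
It is the best constant in the bound on the stretching of material curves. Since
$\det DX_t=1$, it also controls every solution of the transport equation
$\theta_t+u\cdot\nabla\theta=0$:
\begin{equation}
  \|\nabla\theta(t)\|_{L^r}\le\Gamma(t)\,\|\nabla\theta(0)\|_{L^r},
  \qquad 1\le r\le\infty .
\end{equation}

D'Ambra-Gromov \cite{DG} raised the problem of finding the restrictions on such
growth within a given class of diffeomorphisms. For area-preserving maps,
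Polterovich \cite{P} obtained lower bounds. In particular, nontrivial Hamiltonian
diffeomorphisms of closed surfaces of positive genus grow at least linearly. In
dimension one, Polterovich-Sodin \cite{PS} discovered a \emph{growth gap}: the
derivative of the $n$-th iterate of a $C^2$ diffeomorphism of the interval grows
either exponentially or at most like $n^2$. Borichev \cite{B} and
Buhovsky-Muraviev \cite{BM} studied how this gap narrows as the smoothness is
lowered.

For steady incompressible flows on surfaces, linear upper bounds are known once
the slow orbits are removed. Bonicatto-Marconi \cite{BoM} proved such bounds for
rough fields outside sets of small measure. Bru\`e-Coti Zelati-Marconi \cite{BCM}
and Hu-Li-Zhang \cite{HLZ} derived estimates from the period function. The latter
authors allow finitely many degenerate critical points of a special form, and
work away from the orbits of infinite period. As for $\Gamma$ itself, every
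nonzero Lyapunov exponent is attained at a hyperbolic stagnation point (see
Shvydkoy-Latushkin \cite{SL}). If there is no such point, this gives
$\Gamma(t)=e^{o(t)}$. To our knowledge no better general bound was available,
which left open whether rates such as $t^{100}$ or $e^{\sqrt t}$ can occur.

We show here that they cannot. Without a hyperbolic stagnation point one has
$\Gamma(t)\le C(1+t)^7$, however degenerate the stagnation set may be. With one,
$\Gamma$ is comparable to a pure exponential. We also realize every power between
$t$ and $t^7$ by a smooth flow. This determines the range of growth in the
D'Ambra-Gromov problem for autonomous Hamiltonian flows on closed surfaces.
Time-dependent flows are not considered.

The proof starts from the classical fact that $u$ solves its own linearized
equation, so that a single shear coefficient remains to be estimated (Diliberto
\cite{D}). We attach to each point a time scale and a thin box in which the field
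is almost affine. This stopping-time construction is modeled on the decomposition
of Fefferman-Phong \cite{FP}. A box either contains a nondegenerate stagnation
point or contributes to the shear at most a fixed power of the time spent in it.

Section \ref{sec:main} states the theorems. Section \ref{sec:cusp} describes the
flows with the fastest polynomial growth. In Section \ref{sec:proofs} we analyze
the boxes, estimate the shear and prove the theorems.

\section{Main Results}\label{sec:main}

Let $A=\nabla u$ be the covariant derivative of $u$. It is trace free. A
stagnation point is hyperbolic, or a \emph{saddle}, if $\det A<0$ there. The
eigenvalues of $A$ are then $\pm\sqrt{-\det A}$. Let $\Lambda$ be the maximum of
$\sqrt{-\det A}$ over all saddles in $M$, including those on $\partial M$. If
there is no saddle, put $\Lambda=0$ and $\Lambda^{-1}=\infty$. We write $f\sim g$
if $f/g$ lies between two positive constants. For growth functions this refers to
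$t\ge1$.

\begin{theorem}\label{thm:gap}
Let $u\in C^{1,\beta}$ with $0<\beta\le1$, and let $p=3+4/\beta$. Then for all
$t\ge0$,
\begin{equation}\label{eq:main}
  e^{\Lambda t}\le\Gamma(t)\le
  C\bigl(1+\min\{t,\Lambda^{-1}\}\bigr)^{p}\,e^{\Lambda t},
\end{equation}
where $C$ depends only on $M$, $\beta$ and an upper bound for
$\|u\|_{C^{1,\beta}}$. In particular,
\begin{itemize}
  \item if $u$ has a saddle, then $\Gamma(t)\sim e^{\Lambda t}$;
  \item if $u$ has no saddle, then $\Gamma(t)\le C(1+t)^p$.
\end{itemize}
For every $M$ and $\beta$ there is such a field with $\Gamma(t)\sim t^p$. For
$\beta=1$, where $p=7$, it can be taken of class $C^\infty$.
\end{theorem}

\begin{remark}
Incompressibility is essential, even for analytic fields. On the torus take
$u=(-\sin^3x_1,\ \sin x_1\sin x_2)$. The matrix $Du$ is triangular with diagonal
entries $O(|\sin x_1|)$, and every orbit satisfies
$|\sin x_1(t)|\le C(1+|t-t_0|)^{-1/2}$ for some $t_0$. Hence
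$\Gamma(t)\le C(1+t)e^{C\sqrt t}$, while the orbit of $(\pi/2,0)$ gives
$\Gamma(t)\ge e^{c\sqrt t}$ for $t\ge1$. The gap also disappears for
divergence-free fields that are only $C^1$; see Remark \ref{rem:C1}.
\end{remark}

For Hamiltonian flows we can describe what happens below the gap as well.

\begin{theorem}\label{thm:spectrum}
Let $M$ be closed. The flow of any Hamiltonian $H\in C^\infty(M)$ satisfies
exactly one of the following:
\begin{itemize}
  \item $X_P$ is the identity for some $P>0$, and $\Gamma$ is bounded;
  \item $ct\le\Gamma(t)\le Ct^7$ for $t\ge1$, with constants $c,C>0$;
  \item $\Gamma(t)\sim e^{\Lambda t}$ with $\Lambda>0$.
\end{itemize}
Conversely, let $\gamma$ be a positive function on $[1,\infty)$ such that
$\gamma(t)/t$ is nondecreasing and $\gamma(t)/t^7$ is nonincreasing. Then
$\Gamma\sim\gamma$ for some $H\in C^\infty(M)$ supported in a disc. In
particular, $\Gamma(t)\sim t^a$ occurs if and only if $a=0$ or $1\le a\le7$.
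\end{theorem}

\begin{remark}
The linear lower bound is elementary for flows, and in positive genus it is
contained in \cite{P}. The new assertions are the upper bounds and the converse.
\end{remark}

\section{The Flow near a Cusp}\label{sec:cusp}

The exponent $7$ is suggested by scaling. For $H=x_2^2/2+x_1^3/3$, a particle on
the level $|H|=h$ lingers near the origin for a time $t\sim h^{-1/6}$. The
derivative of this time in $h$ has size $h^{-7/6}\sim t^7$. When two neighboring
particles return to the region of unit speed, the delay between them becomes a
distance. We now make this precise for a family of compactly supported flows.
Constants in this section may depend on $\beta$, but not on the parameter $\nu$.

\subsection{A family of Hamiltonians}

We use the convention $u=(\partial_2H,-\partial_1H)$. Fix $\beta\in(0,1]$. Choose
functions $V_0,V_1$ on $\mathbb R$ which equal $x^2/2$ outside $(1/2,10)$, are
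smooth with positive derivative on $(0,\infty)\setminus\{2\}$, and satisfy
$V_i'(x)=i+|x-2|^{1+\beta}$ on $[1,3]$. For $0\le\nu\le1$ let
$V_\nu=(1-\nu)V_0+\nu V_1$ and $E_\nu(x)=V_\nu(x)-x^2/2$. Then
\[
  V_\nu'(x)=\nu+|x-2|^{1+\beta}\qquad\text{on }[1,3].
\]
Take $\chi\in C_c^\infty(\mathbb R)$ with $\chi=1$ on $[-2,2]$ and
$|\chi'|\max|E_\nu|\le1$ for all $\nu$, and put
\[
  G_\nu(x_1,x_2)=\tfrac12(x_1^2+x_2^2)+\chi(x_2)E_\nu(x_1).
\]
The derivative $\partial_2G_\nu$ vanishes only for $x_2=0$. So the only critical
points are a nondegenerate minimum at the origin and, if $\nu=0$, the degenerate
point $(2,0)$.

Let $h_1$ exceed both $G_\nu$ and $|x|^2/2$ on
$[1/2,10]\times\operatorname{supp}\chi$, for all $\nu$. Take a smooth $\phi$ with
$\phi'=1$ on $(-\infty,h_1+1]$ and $\phi=0$ on $[h_1+2,\infty)$, and set
$H_\nu=\phi(G_\nu)$. On the invariant disc $D=\{|x|^2\le2h_1\}$ the flow of
$H_\nu$ is that of $G_\nu$. Outside $D$ it rotates each circle rigidly, so
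$|DX_t|\le C(1+t)$ there. Thus $H_\nu$ has no saddle.

The functions $H_\nu$ are supported in a fixed disc and bounded in $C^{2,\beta}$.
If $\beta=1$ they are bounded in every $C^k$. We regard them as functions on a
large flat torus and denote their growth functions by $\Gamma_\nu$.

To move these flows to $M$, fix a coordinate disc in which the area form is
$dx_1\wedge dx_2$. Suppose that
\begin{equation}\label{eq:sum}
  H(x)=\sum_j\kappa_jr_j^2\,H_{\nu_j}\bigl((x-a_j)/r_j\bigr),\qquad \kappa_j,r_j>0,
\end{equation}
converges in $C^2$, and that its terms have disjoint supports in a fixed compact
part of the disc. Off the supports $u$ and $\nabla u$ vanish. Since dilations do
not change the Euclidean norm of a differential,
\begin{equation}\label{eq:sup}
  \Gamma(t)\sim\sup_j\Gamma_{\nu_j}(\kappa_jt).
\end{equation}

\subsection{Stretching along orbits that turn near the cusp}

\begin{lemma}\label{lem:lower}
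There are $c,c_0\in(0,1]$ such that $\Gamma_\nu(t)\ge ct^p$ for
$0\le t\le c_0\nu^{-\beta/(2+2\beta)}$. If $\nu=0$ this holds for all $t\ge0$.
\end{lemma}

\begin{proof}
Write $V=V_\nu$. Take $0<d\le1/2$ with $d^{1+\beta}\ge\nu$, and put $h=V(2-d)$
and $\rho(h)=\sqrt{2(h-V(1))}$. Then $c\le\rho<2$. The orbit starting at
$(1,\rho)$ turns at $(2-d,0)$ and reaches $(1,-\rho)$ at time
\[
  R(h)=\sqrt2\int_1^{2-d}\frac{dx}{\sqrt{h-V(x)}}
      =\sqrt2\int_0^{h-V(1)}g(h-\zeta)\,\frac{d\zeta}{\sqrt\zeta},
  \qquad g=\frac1{V'\circ V^{-1}} .
\]
We differentiate the second expression and drop the positive boundary term:
\[
  R'(h)\ge\sqrt2\int_1^{2-d}\frac{-V''(x)}{V'(x)^2}\,\frac{dx}{\sqrt{h-V(x)}} .
\]
For $x=2-r$ with $d\le r\le1$ we have $V'\sim r^{1+\beta}$, $-V''\sim r^\beta$
and $h-V\sim(r-d)r^{1+\beta}$. Hence $R\sim d^{-\beta/2}$. Keeping only
$d\le r\le2d$ in the last integral, we get
\[
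  R'\ge c\,d^{-2-3\beta/2}\ge cR^p .
\]

Now differentiate $X_{R(h)}(1,\rho(h))=(1,-\rho(h))$ in $h$ and take the first
component. Since $\rho'=1/\rho$, this gives $|DX_R(1,\rho)|\ge\rho^2R'\ge cR^p$.
As $d$ varies, $R$ takes every value between a constant and
$c_0\nu^{-\beta/(2+2\beta)}$. For bounded $t$ it suffices that $\Gamma_\nu\ge1$.
\end{proof}

\section{Local Time Scales and Proofs of the Theorems}\label{sec:proofs}

\subsection{Local time scales and key estimate}

We use the following conventions.
\begin{itemize}
\item $q=1+2/\beta$, so that $q\ge3$ and $p=2q+1$. Constants $C,c$ in this
subsection depend only on $M$ and $\beta$.

\item $\xi\wedge\eta$ is the area form. A \emph{solution} along the orbit
$z(t)=X_t(z)$ is a field $\xi(t)=DX_t(z)\xi(0)$. The velocity $u(z(t))$ is a
solution, and $\xi\wedge\eta$ is constant for any two solutions.

\item If $\partial M\ne\emptyset$, we embed $M$ in a closed surface and extend
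$u$ as a divergence-free field with comparable $C^{1,\beta}$ norm. To do so,
extend and cut off the stream function in a collar of each boundary circle. We
only follow orbits in $M$, and $\Lambda$ still refers to $M$.

\item Around each $z\in M$ we use coordinates $x$, on a disc of uniform radius, in
which the area form is $dx_1\wedge dx_2$ and the metric is
$\delta_{ij}+O(|x|^2)$, with uniformly bounded derivatives. They are obtained
from normal coordinates on replacing $x_1$ by $\int_0^{x_1}\sqrt{\det g}\,dx_1$.
In them $u$ is a vector $U(x)$, $\nabla u$ is a matrix $A(x)$, and $DU(0)=A(0)$.

\item We fix a large $\tau_*\ge1$ depending on $M$, and then a small
$\varepsilon>0$. Multiplying $u$ by a constant only rescales time, so we may
assume $\|u\|_{C^{1,\beta}}\le\varepsilon$. Then $|A|\le1$ and
\begin{equation}\label{eq:holder}
  |DU(x)-DU(x')|\le C\varepsilon|x-x'|^\beta,\qquad
  |A(x)-A(0)|\le C\varepsilon|x|^\beta .
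\end{equation}
\end{itemize}

\subsubsection{The time scale and its box}

For $\xi\in T_zM$ and $\tau>0$ define
\[
  |\xi|_{z,\tau}=\bigl(|\xi|^2+\tau^2|A(z)\xi|^2\bigr)^{1/2}.
\]
If $\tau\le\tau'$, then
$|\xi|_{z,\tau}\le|\xi|_{z,\tau'}\le(\tau'/\tau)|\xi|_{z,\tau}$. The \emph{time
scale} of $z$ is
\begin{equation}\label{eq:tau}
  \tau(z)=\sup\bigl\{\tau>0:\ \tau^2|\det A(z)|\le1,\ \
  \tau^q|u(z)|_{z,\tau}\le1\bigr\}.
\end{equation}
It is a continuous function with values in $(0,\infty]$, and $\tau(z)\ge\tau_*$
if $\varepsilon$ is small. Where $\tau(z)$ is finite we write
$\|\xi\|=|\xi|_{z,\tau(z)}$, so that $|\xi|\le\|\xi\|\le2\tau(z)|\xi|$.

Fix $z\in M$ and a finite $\tau$ with $\tau_*\le\tau\le\tau(z)$. With $A=A(z)$,
let $L=(I+\tau^2A^TA)^{-1/2}$. Then $|L^{-1}\xi|=|\xi|_{z,\tau}$, $|L|\le1$, and
\begin{equation}\label{eq:N}
  |L^{-1}|\le N:=\det L^{-1}
  =\bigl(1+\tau^2\operatorname{tr}(A^TA)+\tau^4(\det A)^2\bigr)^{1/2}\le2\tau .
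\end{equation}
Introduce new variables by
\[
  x=\ell Ly,\qquad t=\tau s,\qquad \ell=\tau^{1-q}=\tau^{-2/\beta}\le\tau^{-2}.
\]
The \emph{box} $Q(z,\tau)$ is the set $|y|\le4$. It lies in the coordinate disc
because $\tau_*$ is large. In the box the flow is $dy/ds=W(y)$, where
\[
  W(y)=\tau^qL^{-1}U(\ell Ly)
\]
is divergence free. If $\xi$ is a solution, then $\zeta=L^{-1}\xi$ satisfies
$d\zeta/ds=DW\,\zeta$.

\begin{lemma}\label{lem:box}
Let $B=DW(0)$.
\begin{enumerate}
\item[(a)] $|W(0)|=\tau^q|u(z)|_{z,\tau}\le1$, $|B|\le1$ and
$\det B=\tau^2\det A$. In the box,
\[
  |DW(y)-DW(y')|\le\tfrac1{400}|y-y'|^\beta,\qquad |DW-B|\le\tfrac1{100}.
\]
\item[(b)] At every $z'\in M$ in the box, $\tau(z')\ge\tau/3$ and
\[
  \tfrac12|L^{-1}\xi|\le|\xi|_{z',\tau}\le2|L^{-1}\xi|,\qquad
  \tau^2|\det A(z')-\det A|\le\tfrac12 .
\]
\item[(c)] For $|t|\le\tau$ the point $z(t)$ is in the box, and
$|L^{-1}\xi(t)|\sim|L^{-1}\xi(0)|$ for every nonzero solution.
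\item[(d)] If $\tau=\tau(z)$ and $|t|\le\tau$, then
$\tau/3\le\tau(z(t))\le3\tau$ and $\|\xi(t)\|\sim\|\xi(0)\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $B=\tau L^{-1}AL$. Since $A$ is trace free, $A^2=-(\det A)I$.
Therefore
\[
  |\tau A\xi|_{z,\tau}^2=\tau^2|A\xi|^2+\tau^4(\det A)^2|\xi|^2\le|\xi|_{z,\tau}^2,
\]
which says $|B|\le1$. By \eqref{eq:holder} and \eqref{eq:N}, the H\"older
seminorm of $DW$ is at most $C\varepsilon\tau N\ell^\beta\le2C\varepsilon$.

(b) In the box the metric differs from the Euclidean one by $O(\tau_*^{-4})$, and
$|A(z')-A|\le C\varepsilon\tau^{-2}$. This gives the two displayed estimates.
Since $|W|\le6$, they imply $\tau^q|u(z')|_{z',\tau}\le12$ and
$\tau^2|\det A(z')|\le3/2$. As $q\ge3$, both conditions in \eqref{eq:tau} hold at
$z'$ for the value $\tau/3$.

(c) From $|dy/ds|\le1+1.01|y|$ we get $|y|<2$ for $|s|\le1$. The second claim
follows from $|DW|\le2$.

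(d) The lower bound follows from (b) and (c). If the upper bound failed, we could
pick a finite $\tau'$ with $3\tau<\tau'\le\tau(z(t))$. By (c), $z$ would lie in
$Q(z(t),\tau')$, and (b) would give $\tau(z)\ge\tau'/3>\tau$, which is false. The
comparison of norms now follows from (b) and (c).
\end{proof}

Put $\delta=3^{-q-1}/4\le1/324$. We call a point $z$ with $\tau(z)<\infty$
\emph{regular} if
\begin{equation}\label{eq:regular}
  \|u(z)\|\ge\delta\,\tau(z)^{-q}.
\end{equation}
Suppose $\tau(z)<\infty$ and $z$ is not regular. Then the first condition in
\eqref{eq:tau} is an equality at $\tau=\tau(z)$. In the box $Q(z,\tau(z))$ we thus
have $|W(0)|<\delta$, $|B|\le1$ and $|\det B|=1$, so $B$ is orthogonal. Being
trace free, it is either a rotation by $\pm\pi/2$ or a reflection. We say that
$z$ is of \emph{center type} in the first case and of \emph{saddle type} in the
second.

\subsubsection{Points of center and saddle type}

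\begin{lemma}\label{lem:center}
If $z$ is of center type, then every solution along its orbit satisfies
\[
  |\xi(t')|\le C\bigl(\tau(z)+|t-t'|\bigr)|\xi(t)|\qquad\text{for all }t,t'\in\mathbb R .
\]
\end{lemma}

\begin{proof}
In $Q(z,\tau(z))$ write $W=B\nabla G$, which is possible because $W$ is
divergence free. Then $|D^2G-I|\le1/100$ and $|\nabla G(0)|<\delta$. So $G$ has a
minimum at a point $y_*$ with $|y_*|\le2\delta$, and both $2(G-G(y_*))$ and
$|W|^2$ are within a factor $2$ of $|y-y_*|^2$. Since $G$ is conserved, the orbit
of $0$ stays in $|y|\le1$ forever. The length of $v(s)=W(y(s))$ changes along it
by at most a fixed factor.

If $v\equiv0$, then $\zeta(s)=e^{sB}\zeta(0)$ has constant length. Otherwise let
$J$ be the rotation by $\pi/2$ and write $\zeta=\alpha v+\kappa Jv/|v|^2$. Here
$\kappa=v\wedge\zeta$ is constant. Differentiating $\alpha=\zeta\cdot v/|v|^2$
gives
\[
  \frac{d\alpha}{ds}=\kappa\,\frac{Jv\cdot(DW+DW^T)v}{|v|^4},\qquad\text{so}\qquad
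  \Bigl|\frac{d\alpha}{ds}\Bigr|\le\frac{3|\kappa|}{|v|^2}.
\]
In both cases $|\zeta(s')|\le C(1+|s-s'|)|\zeta(s)|$. By \eqref{eq:N}, returning
to $\xi$ costs a factor $C\tau(z)$.
\end{proof}

\begin{lemma}\label{lem:saddle}
Let $z$ be of saddle type and $\tau=\tau(z)$. Let $I\ni0$ be a compact interval
such that $z(t)$ is not regular for any $t$ in the interior of $I$. Then
$\tau/3\le\tau(z(t))\le2\tau$ on $I$. Moreover, there is $\lambda$ with
$0<\lambda\le\min\{\Lambda,2/\tau\}$ such that every solution satisfies
\[
  \|\xi(t')\|\le Ce^{\lambda|t-t'|}\|\xi(t)\|\qquad\text{for }t,t'\in I .
\]
\end{lemma}

\begin{proof}
We work in $Q(z,\tau)$, where $B=B^T=B^{-1}$. By Lemma \ref{lem:box}(b), every
$z'\in M$ in the box has $\tau^2|\det A(z')|\ge1/2$, and hence
$\tau/3\le\tau(z')\le2\tau$. If $z'$ lies on $|y|=1$, then $|W|\ge1/2$ there, and
\[
  \tau(z')^q\|u(z')\|\ge(\tau/3)^q|u(z')|_{z',\tau/3}\ge3^{-q-1}|W|/2\ge\delta .
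\]
Such points are regular, so the orbit stays in $|y|\le1$ during $I$.

The map $y\mapsto y-BW(y)$ is a contraction of the box with constant $1/100$.
Hence $W$ has exactly one zero $y_*$ in the box. It satisfies $|y_*|\le2\delta$
and
\begin{equation}\label{eq:linear}
  |W(y)-B(y-y_*)|\le|y-y_*|/100 .
\end{equation}
The trace-free matrix $B_*=DW(y_*)$ has eigenvalues $\pm\mu$ with
$1/2\le\mu\le2$. Thus $e^{sB_*}=\cosh(\mu s)I+\mu^{-1}\sinh(\mu s)B_*$ has norm
at most $Ce^{\mu|s|}$. Put $\lambda=\mu/\tau$. Then $y_*$ is a saddle of $u$ with
eigenvalues $\pm\lambda$.

To conclude that $\lambda\le\Lambda$ we must check that $y_*$ lies in $M$. If it
does not, $\partial M$ meets the segment from $0$ to $y_*$ at some $y_0$. The
linear map $x\mapsto y$ multiplies curvatures by at most $N\ell\le2/\tau_*$. So
for large $\tau_*$, the boundary arc of $y$-length $2$ with midpoint $y_0$ has its
unit tangent within $1/100$ of a fixed unit vector $e$. The field $W$ is tangent
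to this arc and does not vanish on it. Hence $W\cdot e$ keeps its sign and
$|W\cdot e|\ge0.99|W|$ along the arc. But by \eqref{eq:linear}, the values of $W$
at the two ends are within $0.04$ of $Be$ and $-Be$. These statements are
incompatible, so $y_*$ lies in $M$.

Let $I$ correspond to $s_1\le s\le s_2$. Put $v=W(y(s))$ and $m=v\cdot Bv$. Then
$|m|\le2$ and
\[
  \frac{dm}{ds}=2Bv\cdot DW\,v\ge|v|^2\ge|m| .
\]
Integrating forward when $m>0$ and backward when $m<0$, we find
$|m(s)|\le2(e^{s_1-s}+e^{s-s_2})$. On a unit interval $|v|$ changes by a bounded
factor, and $\int|v|^2$ is at most the increment of $m$. Therefore
\[
  |v(s)|^2\le C(e^{s_1-s}+e^{s-s_2}),
\]
which also holds trivially if $s_2-s_1<1$. By \eqref{eq:linear} and Lemma
\ref{lem:box}(a),
\[
  \int_{s_1}^{s_2}|DW(y(s))-B_*|\,ds\le C\int_{s_1}^{s_2}|v|^\beta\,ds\le C .
\]
Duhamel's formula and Gronwall's inequality now give
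$|\zeta(s')|\le Ce^{\mu|s-s'|}|\zeta(s)|$. Finally $\|\xi\|\sim|\zeta|$ on $I$.
\end{proof}

\subsubsection{Estimate of the shear}

Fix an orbit, and call a time $a$ regular if $z(a)$ is regular. For such $a$ let
$\eta^a$ be the solution with $u\wedge\eta^a=1$ which at time $a$ is orthogonal to
$u$ for the inner product of $\|\cdot\|$. The area form of this inner product is
$N$ times the original one. So $\|u\|\,\|\eta^a\|=N$ at time $a$, and
\eqref{eq:N} and \eqref{eq:regular} give
\begin{equation}\label{eq:eta}
  \|\eta^a(a)\|\le C\tau(z(a))^{q+1}.
\end{equation}

\begin{lemma}\label{lem:key}
Let $a$ be a regular time, $\tau=\tau(z(a))$, and $a'\in\mathbb R$. Assume that
the orbit has no point of center type between the times $a$ and $a'$. Assume also
that no time $t$ strictly between them with $|t-a|\ge\tau$ is regular. Then there
is $\lambda$ with $0\le\lambda\le\min\{\Lambda,6/\tau\}$ such that
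\begin{equation}\label{eq:end}
  \|\eta^a(a')\|\le C\tau^{q+1}e^{\lambda|a'-a|}.
\end{equation}
If $a'$ is also regular, then $\eta^a-\eta^{a'}=\sigma u$ for a constant $\sigma$
with
\begin{equation}\label{eq:key}
  |\sigma|\le C\tau^{p}e^{\lambda|a'-a|}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $a'\ge a$; the other case is symmetric. If $a'\le a+\tau$, then
\eqref{eq:end} with $\lambda=0$ follows from \eqref{eq:eta} and Lemma
\ref{lem:box}(d). Otherwise we use that lemma up to time $a+\tau$. The point
$z(a+\tau)$ has time scale between $\tau/3$ and $3\tau$, and by assumption it is
of saddle type. Lemma \ref{lem:saddle} then covers $[a+\tau,a']$. In both cases
we obtain \eqref{eq:end} and $\tau(z(a'))\le6\tau$.

Now let $a'$ be regular. The solution $\eta^a-\eta^{a'}$ has zero wedge product
with the nonzero solution $u$, so it is a constant multiple $\sigma u$.
Evaluating at time $a'$ and using \eqref{eq:regular}, \eqref{eq:eta} and
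\eqref{eq:end},
\[
  |\sigma|\le\frac{\|\eta^a(a')\|+\|\eta^{a'}(a')\|}{\|u(z(a'))\|}
  \le C\tau^{2q+1}e^{\lambda|a'-a|}. \qedhere
\]
\end{proof}

\subsection{Proofs of the Theorems}

\subsubsection{Proof of Theorem \ref{thm:gap}}

At a saddle $DX_t=e^{tA}$, and $\det DX_t=1$ everywhere. This gives the lower
bound in \eqref{eq:main}. For $t\le\tau_*$ the upper bound follows from
Gronwall's inequality. So we fix $z\in M$ and $t\ge\tau_*$, and show that
\[
  |DX_t(z)|\le C\Psi(t),\qquad\text{where }\Psi(r)=\min\{r,\Lambda^{-1}\}^p e^{\Lambda r}.
\]

We need two properties of $\Psi$. First, $\Psi(r)/r$ is nondecreasing. Since
$\Lambda\le1$, it follows that $\Psi(r)\ge r$ for $r\ge1$, and also that
\begin{equation}\label{eq:super}
  \sum_k\Psi(r_k)\le\Psi(t)\qquad\text{whenever }\sum_kr_k\le t .
\end{equation}
Second,
\begin{equation}\label{eq:psi}
  \tau^pe^{\lambda r}\le C\Psi(r)\qquad\text{if }1\le\tau\le r\text{ and }
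  0\le\lambda\le\min\{\Lambda,6/\tau\}.
\end{equation}
Indeed, if $\Lambda\tau\le12$, then $\tau\le12\min\{r,\Lambda^{-1}\}$. If
$\Lambda\tau>12$, then $\lambda\le\Lambda/2$ and $r>\Lambda^{-1}$, and
$r^pe^{\Lambda r/2}\le C\Lambda^{-p}e^{\Lambda r}$.

The argument has four steps. We first dispose of the orbits that stay in one box.
We then cut $[0,t]$ at regular times, sum the key estimate \eqref{eq:key} over
the pieces, and recover the full differential.

\begin{itemize}
\item \textbf{Orbits that stay in one box.}
If $\tau(z(a))\ge t$ for some $a\in[0,t]$, we apply Lemma \ref{lem:box}(c) in
$Q(z(a),t)$. With \eqref{eq:N} this gives $|DX_t(z)|\le Ct$. So assume that the
time scale is less than $t$ on the whole segment. If the segment has a point of
center type, Lemma \ref{lem:center} again gives $|DX_t(z)|\le Ct$. If all its
points are of saddle type, Lemma \ref{lem:saddle} and \eqref{eq:psi} give
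$|DX_t(z)|\le C\tau(z)e^{\lambda t}\le C\Psi(t)$.

\item \textbf{Cutting at regular times.}
In the remaining case there is no point of center type, and the regular times
form a nonempty closed subset of $[0,t]$. Let $t_0$ be the first of them. Given
$t_k$, put $\tau_k=\tau(z(t_k))$, and let $t_{k+1}$ be the first regular time in
$[t_k+\tau_k,t]$, if there is one. Since $\tau_k\ge1$, the process stops at some
$t_n$. Lemma \ref{lem:key} applies to each of the pairs
\[
  (a,a')=(t_0,0),\qquad (t_k,t_{k+1})\quad(0\le k<n),\qquad (t_n,t).
\]

\item \textbf{Summing the shear.}
Write $\eta_k=\eta^{t_k}$ and $\eta_k-\eta_{k+1}=\sigma_ku$. Since
$\tau_k\le t_{k+1}-t_k$, the estimates \eqref{eq:key}, \eqref{eq:psi} and
\eqref{eq:super} give
\[
  \sum_{k<n}|\sigma_k|\le C\sum_{k<n}\Psi(t_{k+1}-t_k)\le C\Psi(t).
\]
Since $\tau_0,\tau_n<t$, the estimates \eqref{eq:end} and \eqref{eq:psi} give
$|\eta_0(0)|+|\eta_n(t)|\le C\Psi(t)$.

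\item \textbf{Recovering the differential.}
Every solution can be written as $\xi=(\xi\wedge\eta_0)\,u+(u\wedge\xi)\,\eta_0$.
The two coefficients are constant, and we evaluate them at time $0$. Since
$\eta_0=\eta_n+(\sum\sigma_k)u$ and $|u|\le1$,
\begin{equation}\label{eq:final}
  |DX_t(z)|\le|\eta_0(0)|+|\eta_n(t)|+\sum_{k<n}|\sigma_k|\le C\Psi(t).
\end{equation}
\end{itemize}

This proves \eqref{eq:main}. For sharpness, take a single term with $\nu=0$ in
\eqref{eq:sum}. It has no saddle, so \eqref{eq:main} and Lemma \ref{lem:lower}
give $\Gamma(t)\sim t^p$. \qed

\begin{remark}\label{rem:T}
Suppose that $\Lambda=0$ and that the time scale is at most $T$ along the orbit
of $z$. Then $\sum|\sigma_k|\le C\sum_{k<n}\tau_k^p\le CT^{p-1}t$, and the other
two terms in \eqref{eq:final} are at most $CT^qt$. The first step of the proof
gives the bound $Ct$, since there are no points of saddle type. Hence
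$|DX_t(z)|\le CT^{p-1}(1+t)$ for all $t\ge0$.
\end{remark}

\begin{remark}\label{rem:C1}
In \eqref{eq:sum} let the $j$-th term be built with $\nu=0$ and $\beta=1/j$, with
$\kappa_j$ so small that its $C^2$ norm is at most $2^{-j}$. The resulting field
is $C^1$, and $\Gamma$ outgrows every power of $t$. For each $J$, the first $J$
terms grow polynomially and the others at most like $\exp(C2^{-J}t)$. So
$\Gamma(t)=e^{o(t)}$, and the gap fails in $C^1$.
\end{remark}

\subsubsection{Proof of Theorem \ref{thm:spectrum}}

By Theorem \ref{thm:gap}, only the linear lower bound and the converse remain.

\begin{enumerate}
\item \textbf{The flow is periodic or grows at least linearly.}
We may assume that $H$ is not constant. Let $O$ be the union of the nonconstant
closed orbits. It is nonempty by Sard's theorem. It is open, because the level
curves near a closed orbit are closed, and the minimal period $P$ is smooth on
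it. Differentiating $X_{kP(z)}(z)=z$ gives
\[
  DX_{kP}\,\xi=\xi-k\,dP(\xi)\,u .
\]
If $dP\ne0$ somewhere, then $\Gamma(kP)\ge ck$, and so $\Gamma(t)\ge ct$ by
submultiplicativity.

Otherwise $P$ is constant on a component $O_1$ of $O$. Then $X_P=\mathrm{id}$ and
$DX_P=I$ on $\overline{O_1}$. A point $z\in\partial O_1$ is fixed by $X_P$ and is
not in $O$, so it is a stagnation point with $e^{PA(z)}=I$.

We claim $A(z)\ne0$. If not, orbits of $O_1$ close to $z$ lie in a coordinate
disc where $P|DU|\le1/2$. Their velocity $v$ has mean zero over a period and
satisfies $\dot v=DU\,v$. This gives $\max|v|\le\frac12\max|v|$, which is
impossible.

So $A(z)$ has nonzero imaginary eigenvalues, and $z$ is a nondegenerate extremum
of $H$. A punctured disc around $z$ then lies in $O$, and hence in $O_1$. Thus
$\overline{O_1}$ is open and closed, and $X_P=\mathrm{id}$ on $M$.

\item \textbf{Flows that switch from $t^7$ to linear growth.}
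Take $\beta=1$, $T\ge1$ and $\nu=(c_0/T)^4$. We claim that, with constants
independent of $T$,
\begin{equation}\label{eq:cell}
  \Gamma_\nu(t)\ge ct^7\ \ (0\le t\le T),\qquad
  \Gamma_\nu(t)\le C(1+t)\min\{1+t,T\}^6\ \ (t\ge0).
\end{equation}
The first bound is Lemma \ref{lem:lower}, and $\Gamma_\nu(t)\le C(1+t)^7$ by
Theorem \ref{thm:gap}. The growth outside $D$ is at most linear. So by Remark
\ref{rem:T} it suffices to show $\tau(z)\le CT$ on $D$, after normalizing the
field by a factor independent of $\nu$.

Near the origin $\det A\ge c$, and away from the origin and $(2,0)$ we have
$|u|\ge c$. In these regions $\tau(z)\le C$. Near $(2,0)$ the vector $Au$ is a
fixed multiple of $(V_\nu',\,V_\nu''x_2)$, so $|Au|\ge c\nu$. Then \eqref{eq:tau}
with $q=3$ gives $c\nu\,\tau(z)^4\le1$, that is, $\tau(z)\le CT$.

\item \textbf{Realization of $\gamma$.}
The two monotonicity assumptions make $\gamma$ continuous. We may assume
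$\gamma(1)=1$, so that $\gamma\ge1$. If $\gamma(t)/t^7$ has a positive limit, the
sharp example of Theorem \ref{thm:gap} will do. Otherwise choose
$1=t_0<t_1<\cdots$, tending to infinity, with $\gamma(t_j)=(2^{-j}t_j)^7$. Put
$T_j=2^{-j}t_j\ge1$. In \eqref{eq:sum} take, for $j\ge1$,
\[
  \nu_j=(c_0/T_j)^4,\qquad\kappa_j=2^{-j},\qquad r_j=r_1j^{-2},
\]
with $r_1$ so small that the supports can be placed disjointly. The $j$-th term
has $C^k$ norm at most $C_k2^{-j}j^{2k}$, so $H$ is smooth.

Let $t\ge1$. If $t\le t_j$, then $(2^{-j}t)^7=\gamma(t_j)(t/t_j)^7\le\gamma(t)$.
If $t\ge t_j$, then $2^{-j}t\ge1$ and
$T_j^6\,2^{-j}t=\gamma(t_j)\,t/t_j\le\gamma(t)$. By \eqref{eq:cell},
$\Gamma_{\nu_j}(2^{-j}t)\le C\gamma(t)$ for every $j$.

Finally choose $j$ with $t_{j-1}\le t\le t_j$. Then $2^{-j}t\le T_j$ and
$\gamma(t)\le(2^{1-j}t)^7$, so $\Gamma_{\nu_j}(2^{-j}t)\ge c\gamma(t)$. By
\eqref{eq:sup}, $\Gamma\sim\gamma$. \qed
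\end{enumerate}

\end{document}
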